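\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cKm}{\mathcal K^{\rm mod}}
\newcommand{\cRm}{\mathcal R^{\rm mod}}
\newcommand{\rs}{{\rm s}}
\newcommand{\ru}{{\rm u}}
\newcommand{\rc}{{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\spec}{spec}
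\DeclareMathOperator{\diag}{diag}

\title[Stable manifolds of optimal size]{Stable manifolds of optimal size for degenerate evolution equations and the full stable manifold of Boltzmann's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of degenerate evolution equations from kinetic theory, Pogan and Zumbrun constructed a stable manifold over the domain of the square root of the linear generator. They asked whether there is a ``full'' one, over the entire stable subspace. We construct an analytic stable manifold over the domain of every power $\theta\in(0,1/2]$, on a ball of radius $c/\log(1/\theta)$, and show that this order is optimal. At the endpoint $\theta=0$, under their hypotheses, a full stable manifold exists for every nonlinearity if and only if the spectrum of the reduced transport operator does not accumulate at zero from both sides. In particular the general answer is negative. For the steady hard-sphere Boltzmann equation we prove that the answer is positive, at every Mach number.
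\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the approach to equilibrium of shock and boundary layers in kinetic relaxation systems. In the frame of the layer these are solutions of
\begin{equation}\label{profile}
Au_\tau=Q(u),\qquad \lim_{\tau\to+\infty}u(\tau)=u^+,
\end{equation}
with values in a real separable Hilbert space $\bH$. Here $Q$ is quadratic, and $A$ is bounded and self-adjoint but in general has no bounded inverse. Replacing $A$ by $-A$ turns each of our statements into one about unstable manifolds at $-\infty$.

The resolvent of the linearized equation need not be bounded on $L^\infty(\R,\bH)$, so the classical construction of the stable manifold breaks down. Pogan and Zumbrun \cite[Theorem 1.3]{PZ1} worked instead in $H^1(\R_+,\bH)$. Their manifold is parametrized by those stable vectors that are small in the domain of the square root of the generator. In \cite{PZ3} they posed the problem of a manifold tangent to the whole stable subspace, both for the abstract class and for Boltzmann's equation. We answer both questions, and determine how far the square root can be relaxed in general.

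\subsection{Assumptions}
The following two hypotheses are in force throughout.

\medskip\noindent{\bf Hypothesis (A1)} $A$ is bounded and self-adjoint, and $Q(u)=B(u,u)$, where $B:\bH\times\bH\to\bV$ is bounded, symmetric and bilinear, and $\bV\subset\bH$ is a closed subspace of finite codimension.

\medskip\noindent{\bf Hypothesis (A2)} $Q(u^+)=0$. The operator $L:=-Q'(u^+)$ is self-adjoint, has kernel $\bV^\perp$, and is uniformly positive on $\bV$. Moreover, $\ker A\cap\bV^\perp=\{0\}$.

\medskip\noindent The next two are assumed only where stated.

\medskip\noindent{\bf Hypothesis (A3)} $A$ is one-to-one.

\medskip\noindent{\bf Hypothesis (A4)} $u^+$ is noncharacteristic: $P_{\bV^\perp}A_{|\bV^\perp}$ is invertible.

\medskip
The hypotheses of \cite{PZ1} amount to (A1)--(A4) and the Kawashima condition, which requires $\mathrm{Re}(KA+L)$ to be uniformly positive for some bounded skew-symmetric $K$.

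\subsection{Results}
For $w=u-u^+$ the equation reads
\begin{equation}\label{main}
(Aw)'+Lw=B(w,w),\qquad\tau>0.
\end{equation}
A \emph{solution} is a function $w\in L^\infty(\R_+,\bH)$ satisfying \eqref{main} in the sense of distributions. Set
\[
\bH_\rc=\{h\in\bH:Lh\in A\bV^\perp\},\qquad \bX=(A\bH_\rc)^\perp .
\]
By Lemma \ref{reduce}, $\bH=\bH_\rc\oplus\bX$, and $(x,y)_\bX=\langle Lx,y\rangle$ is an equivalent inner product on $\bX$. Define $\Pi:\bH\to\bX$ by $(\Pi f,y)_\bX=\langle f,y\rangle$ for $y\in\bX$. The reduced transport operator $\Gamma=\Pi A_{|\bX}$ is bounded and self-adjoint on $\bX$. We exclude the trivial case $\Gamma=0$.

Let $\bH_\rs,\bH_\ru,\bH_0$ be the spectral subspaces of $\Gamma$ for $(0,\infty)$, $(-\infty,0)$, $\{0\}$, and let $P_\rs$ be the projection onto $\bH_\rs$ along $\bH_\rc\oplus\bH_\ru\oplus\bH_0$. The linear stable subspace is $\bH_\rs$, and the linear flow on it is $T_\rs(\tau)=e^{-\tau\Gamma^{-1}}$. We fix a rate
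\[
0<\alpha<\nu:=\|\Gamma\|^{-1}.
\]
For $0<\theta\le\frac12$, let $\bH_\rs^\theta=\Gamma^\theta\bH_\rs$, with norm $\|v\|_\theta=\|\Gamma^{-\theta}v\|_\bX$. Let $Y_\theta$ be the space of $w\in H^1_{\rm loc}((0,\infty),\bH)$ with
\[
\int_0^\infty e^{2\alpha\tau}\big(\|w\|^2+\min\{\tau,1\}^{1-2\theta}\|w'\|^2\big)\,d\tau<\infty .
\]
Such functions are continuous on $[0,\infty)$, and $Y_{1/2}$ is the weighted Sobolev space $H^1_\alpha$. As in \cite[Section 5]{PZ1}, solutions are labelled by the parameter $\bp(w(0))$, where
\[
\bp(h)=P_\rs\big(h-\Pi B(h,h)\big).
\]

\begin{theorem}\label{t1}
Assume Hypotheses (A1)--(A2). There are $c_0>0$ and $C_0\ge2$, independent of $\theta$, such that the following holds for every $\theta\in(0,\frac12]$, with
\[
r_\theta=\frac{c_0}{\log(1/\theta)} .
\]
\begin{enumerate}
\item[(i)] For each $v\in\bH_\rs^\theta$ with $\|v\|_\theta<r_\theta$ there is exactly one solution $w\in Y_\theta$ with $\bp(w(0))=v$ and $\|w\|_\infty\le C_0r_\theta$. It satisfies $\|w(\tau)\|\le C_0e^{-\alpha\tau}\|v\|_\theta$.
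\item[(ii)] The map $\cJ:v\mapsto w(0)$ is injective and real-analytic from this ball into $\bH$, and $\|\cJ(v)-v\|\le C_0^3\log(1/\theta)\|v\|_\theta^2$.
\item[(iii)] The image of $\cJ$ is locally invariant. More precisely, $v(\tau)=\bp(w(\tau))$ is continuous in $\bH_\rs^\theta$, $\|v(\tau)\|_\theta\le2\|v\|_\theta$ for all $\tau\ge0$, and $w(\tau)=\cJ(v(\tau))$ whenever $\|v(\tau)\|_\theta<r_\theta$.
\end{enumerate}
\end{theorem}

The manifold of \cite{PZ1} is the case $\theta=\frac12$ under the additional hypotheses (A3)--(A4). Our second result shows that $r_\theta$ can be improved by at most a constant factor.

\begin{theorem}\label{t2}
There is a system satisfying (A1)--(A4) and the Kawashima condition with the following property. For every sufficiently small $\theta>0$ there are a vector $v_\theta$ with
\[
\Gamma v_\theta=v_\theta,\qquad 0<\|v_\theta\|_\theta<\frac5{\log(1/\theta)},
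\]
and a function $z_\theta\in Y_\theta$ with $z_\theta(0)\ne0$, such that for every $t\in\R$:
\begin{enumerate}
\item[(i)] $w_t=e^{-\tau}v_\theta+tz_\theta$ is a solution, and $\bp(w_t(0))=v_\theta$;
\item[(ii)] $w_t$ is a uniform limit of solutions in $H^1_\alpha$ whose parameters tend to $v_\theta$ in $\bH_\rs^\theta$.
\end{enumerate}
\end{theorem}

Thus, on the ball of radius $5/\log(1/\theta)$, uniqueness fails, and even $H^1$ solutions do not depend continuously on the parameter. It also follows that powers cannot be replaced by any slower weight. Indeed, if $\omega(\lambda)=O(\lambda^\theta)$ on $[1,\infty)$ for every $\theta>0$, then the norm $\|\omega(\Gamma^{-1})v\|$ is dominated by each $\|v\|_\theta$, and $v_\theta\to0$ in this norm. So both failures occur in each of its balls about the origin.

We turn to the endpoint $\theta=0$.

\begin{definition}\label{full}
Equation \eqref{main} has a \emph{full stable manifold} if there are $r,C>0$ and an analytic map $\Phi:\{v\in\bH_\rs:\|v\|<r\}\to\ker P_\rs$, with $\|\Phi(v)\|\le C\|v\|^2$, such that each $v+\Phi(v)$ is the initial value of a continuous solution $w\in L^2_\alpha$ with $\|w(\tau)\|\le Ce^{-\alpha\tau}\|v\|$.
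\end{definition}

By Corollary \ref{unique}, the graph of $\Phi$ is then locally invariant, and it contains the orbit of every solution in $L^2_\alpha$ with sufficiently small supremum norm. Under (A4) it contains the orbit of every sufficiently small solution tending to zero.

\begin{theorem}\label{t3}
Assume Hypotheses (A1)--(A2).
\begin{enumerate}
\item[(i)] If $\spec\Gamma$ omits $(0,\delta)$ or $(-\delta,0)$ for some $\delta>0$, then \eqref{main} has a full stable manifold.
\item[(ii)] Suppose that $\spec\Gamma$ accumulates at $0$ from both sides and that (A4) holds. Then $B$ can be replaced by another map satisfying (A1)--(A2), with the same $\bV$, $u^+$ and $L$, for which:
\begin{enumerate}
\item[(a)] there are $v_k\to0$ in $\bH_\rs$ such that no solution tending to zero has $P_\rs w(0)=v_k$;
\item[(b)] there are solutions $w_k\in H^1_\alpha$ with $\|w_k\|_\infty\to0$ and $\|P_\rs w_k(0)\|/\|w_k(0)\|\to0$.
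\end{enumerate}
\end{enumerate}
\end{theorem}

In case (ii) the stable set contains no graph, however irregular, over a neighborhood of $0$ in $\bH_\rs$, and it is not tangent to $\bH_\rs$ even as a set.

\subsection{Applications to Boltzmann's equation}
The steady Boltzmann equation has two-sided spectrum at zero (see Section \ref{s6}). Hence a full stable manifold can only come from further structure of the collision term. The structure we use is domination by positive operators in the velocity variable.

\medskip\noindent{\bf Hypothesis (D)} $\bH=L^2(\Omega)$ for a $\sigma$-finite measure space $\Omega$, and $A$ is multiplication by an almost everywhere nonzero function $a$. There are a compact operator $\cC_+$ and a bounded bilinear map $B_+$ on $\bH$ such that $|f|\le F$ and $|g|\le G$ imply
\[
|(I-L)f|\le\cC_+F,\qquad |B(f,g)|\le B_+(F,G).
\]

\begin{theorem}\label{t4}
Under Hypotheses (A1), (A2) and (D), equation \eqref{main} has a full stable manifold. This applies to the steady hard-sphere Boltzmann equation at every Maxwellian $\mathsf M$, characteristic or not, in the norm $\|(1+|\xi|)^{1/2}\mathsf M^{-1/2}(F-\mathsf M)\|_{L^2(\R^3)}$ of the density $F$.
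\end{theorem}

\subsection{Discussion and open problems}
The logarithm in Theorem \ref{t1} is the price of exchanging a supremum in $\tau$ with an integral over the spectrum of $\Gamma$. We estimate it by the dyadic argument behind the Rademacher--Menshov theorem \cite{KS}, carried out in the variable $\log\tau$.

The result also has content for nondegenerate systems, such as discrete velocity models. If $\Gamma\ge\kappa^{-1}$ on $\bH_\rs$ with $\kappa$ large, the choice $\theta=1/\log\kappa$ covers a ball of $\bH_\rs$ of radius $c/\log\log\kappa$. The choice $\theta=\frac12$ guarantees only $c\kappa^{-1/2}$.

\subsubsection{Relation to previous work}
The parameter $\bp$ and the modified resolvent $\cKm$ below are due to Pogan and Zumbrun \cite{PZ1}. In \cite{PZ3} they introduced the ``reverse norm'' $L^2_\lambda L^\infty_\tau$ in the spectral variable of $\Gamma$, and obtained a full stable manifold when the nonlinearity is bounded in that norm. They showed that this condition can fail. That left open both the existence of the manifold in general and the case of Boltzmann's equation. Theorem \ref{t4} uses their idea in the velocity variable, where the nonlinear estimate is immediate and the work moves to the resolvent. Such mixed norms also occur in linear half-space theory \cite{GP}.

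Nazarov and Zumbrun \cite{NZ} proved that small bounded solutions of the reduced equation are smooth for $\tau>0$, decay exponentially, and eventually enter the manifold of \cite{PZ1}. Our question is the complementary one of which data at $\tau=0$ produce such solutions. For Boltzmann boundary layers with data small in weighted $L^\infty$ norms, see \cite{UYY,LY} and the discussion in \cite{Z}.

The splitting of Section \ref{s2} is standard in linear transport theory \cite{GMP}; compare \cite{PZ2}. Our counterexamples exploit the unboundedness of triangular truncation. Its use against lacunary diagonal operators goes back to the examples of McIntosh \cite{M} and McIntosh and Yagi \cite{MY}.

\subsubsection{Open problems}
We do not determine the best constant $c_0$. Nor do we know whether a nonlinear entropy inequality could replace (D) in Theorem \ref{t4}.

\medskip
{\bf A glossary of notation:} For $I=\R$ or $\R_+$, $L^2_\beta(I)$ and $H^1_\beta(I)$ consist of the functions $f$ with $e^{\beta\tau}f$ in $L^2(I)$ and $H^1(I)$. By default $I=\R_+$. Except in Lemma \ref{reduce} and Section \ref{s6}, $\bH$ carries the equivalent norm $(\|h\|_\bH^2+\|x\|_\bX^2)^{1/2}$ for $h+x\in\bH_\rc\oplus\bX$. Constants $C$ may depend on the system and on $\alpha$.

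\section{Reduction and the linear resolvent}\label{s2}

In this section we split off the finite-dimensional center part and record the variation of constants formula.

\begin{lemma}\label{reduce}
Assume Hypotheses (A1)--(A2). Then $\dim\bH_\rc<\infty$, $\bH=\bH_\rc\oplus\bX$, and $L$ is uniformly positive on $\bX$. There are bounded operators $N$ on $\bH_\rc$, with $N^2=0$, and $\Pi_\rc:\bH\to\bH_\rc$, such that for $w=w_\rc+x$ the equation $(Aw)'+Lw=f$ is equivalent to
\begin{equation}\label{split}
w_\rc'+Nw_\rc=\Pi_\rc f,\qquad (\Gamma x)'+x=\Pi f.
\end{equation}
Under (A4), $\bH_\rc=\bV^\perp$, $N=0$ and $\Pi_\rc\bV=\{0\}$.
\end{lemma}

\begin{proof}
The space $\bH_\rc$ contains $\bV^\perp=\ker L$ and is finite-dimensional. Since $A$ is injective on $\bV^\perp$, the relation $Lh=ANh$ defines $N:\bH_\rc\to\bV^\perp$. It vanishes on $\bV^\perp$, so $N^2=0$.

Let $h\in\bH_\rc\cap\bX$. Then $\langle Lh,h\rangle=\langle ANh,h\rangle=0$, so $h\in\bV^\perp$. Since $Ah\perp\bH_\rc\supset\bV^\perp$, we can write $Ah=Lg$, and then $g\in\bH_\rc$. Hence $\langle Lg,g\rangle=\langle Ah,g\rangle=0$, which gives $Ah=Lg=0$ and $h=0$. As $\operatorname{codim}\bX\le\dim\bH_\rc$, we get $\bH=\bH_\rc\oplus\bX$. The associated projection $P_\bX$ satisfies $x=P_\bX P_\bV x$ for $x\in\bX$. Therefore $\|x\|^2\le C\|P_\bV x\|^2\le C\langle Lx,x\rangle$.

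Since $L\bH_\rc\subset A\bH_\rc$, the two summands are orthogonal for both forms $\langle A\cdot,\cdot\rangle$ and $\langle L\cdot,\cdot\rangle$. The first form is nondegenerate on $\bH_\rc$, because $\bH_\rc\cap\bX=\{0\}$. Define $\Pi_\rc$ by $\langle A\Pi_\rc f,h\rangle=\langle f,h\rangle$ for $h\in\bH_\rc$. Testing the equation against $\bH_\rc$ and $\bX$ gives \eqref{split}. Finally, (A4) implies $A\bV^\perp\cap\bV=\{0\}$, and the last assertion follows.
\end{proof}

Under (A3)--(A4), $P_\bV:\bX\to\bV$ conjugates $-\Gamma^{-1}$ to the generator $\tilde A^{-1}Q'_{22}(u^+)$ of \cite{PZ1}.

By the spectral theorem we identify $\bX$ with a $\sigma$-finite space $L^2(\Lambda,\mu)$ on which $\Gamma$ is multiplication by $\gamma_\lambda\in[-1/\nu,1/\nu]$. For $\gamma\ne0$ put
\[
k_\gamma(\tau)=|\gamma|^{-1}e^{-\tau/\gamma}\mathbf 1_{\{\gamma\tau>0\}},
\]
and let $k_0$ be the Dirac mass. Then $k_\gamma$ is a fundamental solution of $\gamma\partial_\tau+1$ with total mass one. For $|\gamma|\le1/\nu$,
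\begin{equation}\label{kernel}
\int_\R e^{\alpha|\tau|}k_\gamma\le(1-\alpha/\nu)^{-1},\qquad k_\gamma(\tau)\le Ce^{-\nu\tau}\quad\text{for }\tau\ge\tfrac12 .
\end{equation}
Extending functions on $\R_+$ by zero, define
\[
(\cK f)_\lambda=k_{\gamma_\lambda}*f_\lambda,\qquad (\cK_\rc f)(\tau)=-\int_\tau^\infty e^{(s-\tau)N}\Pi_\rc f(s)\,ds,\qquad \cR=\cK\Pi+\cK_\rc .
\]
If $(\Gamma x)'+x=f$ with $x,f\in L^2_{\pm\alpha}$, then $\Gamma x$ is continuous on $[0,\infty)$. We write $P_\rs x(0)=v$ to mean $(\Gamma P_\rs x)(0)=\Gamma v$ with $v\in\bH_\rs$. If $x$ is bounded, weak compactness shows that such a $v$ exists, and $\|v\|\le\|x\|_\infty$.

\begin{lemma}\label{voc}
Assume Hypotheses (A1)--(A2), and let $v\in\bH_\rs$.
\begin{enumerate}
\item[(i)] $\cK$ is bounded on $L^2_{\pm\alpha}(\R,\bX)$. For $x,f\in L^2_{\pm\alpha}(\R_+,\bX)$, the conditions $(\Gamma x)'+x=f$, $P_\rs x(0)=v$ are equivalent to $x=T_\rs(\cdot)v+\cK f$.
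\item[(ii)] $\cR$ is bounded on $L^2_\alpha(\R,\bH)$, and $w=\cR f$ solves $(Aw)'+Lw=f$ on $\R$. For $w,f\in L^2_\alpha(\R_+,\bH)$, the conditions $(Aw)'+Lw=f$, $P_\rs w(0)=v$ are equivalent to $w=T_\rs(\cdot)v+\cR f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{kernel}, $N^2=0$ and Young's inequality. By Fubini's theorem, the equation for $x$ is equivalent to $\gamma_\lambda x_\lambda'+x_\lambda=f_\lambda$ for almost every $\lambda$. The homogeneous solution $e^{-\tau/\gamma_\lambda}$ lies in $L^2_{\pm\alpha}(\R_+)$ exactly when $\gamma_\lambda>0$, and in that case $(k_{\gamma_\lambda}*f_\lambda)(0)=0$. This proves (i). For (ii), note in addition that no nonzero solution of $w_\rc'+Nw_\rc=0$ lies in $L^2_\alpha(\R_+)$.
\end{proof}

\begin{corollary}\label{unique}
Two solutions with sufficiently small supremum norms and the same value of $P_\rs w(0)$ coincide if both lie in $L^2_\alpha$, or if (A4) holds and both tend to zero.
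\end{corollary}

\begin{proof}
In the first case $w-\tilde w=\cR B(w+\tilde w,w-\tilde w)$, and we take norms in $L^2_\alpha$. In the second, the center components are constant, hence zero. So $w-\tilde w=\cK\Pi B(w+\tilde w,w-\tilde w)$, and we take norms in $L^2_{-\alpha}$.
\end{proof}

For continuous $f$ set $\cKm f=\cK f+T_\rs(\cdot)P_\rs f(0)$ on $\R_+$, and $\cRm=\cKm\Pi+\cK_\rc$. Thus $(\cKm f)_\lambda=k_{\gamma_\lambda}*\bar f_\lambda$, where $\bar f$ is the extension of $f$ by the constant $f(0)$. By Lemma \ref{voc}, a function $w\in Y_\theta$ is a solution with $\bp(w(0))=v$ if and only if
\begin{equation}\label{fix}
w=T_\rs(\cdot)v+\cRm B(w,w).
\end{equation}

\section{Stable manifolds over fractional domains}\label{s3}

In this section we renorm $Y_\theta$ so that products are bounded uniformly in $\theta$, while the resolvent costs only a factor $\ell:=\log(1/\theta)$. All constants $C$ here are independent of $\theta\in(0,\frac12]$.

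For scalar or Hilbert space valued $f$, and $h\ge1$, put
\[
[f]_0^2=\int_0^\infty\|f'(\tau)\|^2\tau^{1-2\theta}d\tau,\qquad [f]_h^2=\frac1h\int_0^\infty\|f(\tau)-f(e^{-h}\tau)\|^2\frac{d\tau}{\tau^{1+2\theta}} .
\]
Unless restricted, $h$ ranges over $\{0\}\cup[1,\infty)$. Define
\[
\|f\|_\sharp^2=\|e^{\alpha\tau}f\|^2_{L^2(\R_+)}+\|e^{\alpha\tau}f'\|^2_{L^2(1,\infty)},\qquad \tn f=\|e^{\alpha\tau}f\|_\infty+\|f\|_\sharp+\sup_h[f]_h .
\]
Minkowski's inequality applied to $f(\tau)-f(e^{-h}\tau)=\int_0^he^{-t}\tau f'(e^{-t}\tau)\,dt$ gives $[f]_h\le\theta^{-1}[f]_0$. Also $\int_0^1\|f'\|\le\theta^{-1/2}[f]_0$. Hence, for fixed $\theta$, $\tn\cdot$ is an equivalent norm on $Y_\theta$. The product rules for derivatives and differences give
\begin{equation}\label{product}
\tn{B(f,g)}\le C\big(\|f\|_\infty\tn g+\tn f\,\|g\|_\infty\big).
\end{equation}
Directly from the definition, for $h\ge1$,
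\begin{equation}\label{elem}
[f]_h\le2\|\tau^{-\theta-1/2}f\|_{L^2},\qquad[\mathbf 1_{(0,1)}]_h\le1,\qquad[\mathbf 1_{[1,\infty)}f]_h\le[f]_h+\sup_\tau\tau^{-\theta}\|f(\tau)\| .
\end{equation}
Applying the first bound to $g-g(0)\mathbf 1_{(0,1)}$, we see that for $\kappa>0$,
\begin{equation}\label{smooth}
\|g(\tau)\|+\|g'(\tau)\|\le e^{-\kappa\tau}\ \text{ for all }\tau\quad\Longrightarrow\quad\sup_h[g]_h\le C(\kappa).
\end{equation}

For scalar $f\in Y_\theta$, let $n_\theta=\lceil\log_2(1/\theta)\rceil$ and
\[
\fm(f)=\sup_{\tau>0}\tau^{-\theta}|f(\tau)-f(0)|,\qquad\cN(f)=\|f\|_\sharp+[f]_0+\sum_{n=0}^{n_\theta}[f]_{2^n}.
\]
The sum $\cN$ has $O(\ell)$ terms, each an $L^2$ norm. So for $\bX$-valued $f\in Y_\theta$, Fubini's theorem gives
\begin{equation}\label{fubini}
\|\cN(f_\lambda)\|_{L^2(\Lambda,\mu)}\le C\ell\,\tn f .
\end{equation}

\begin{lemma}\label{RM}
For scalar $f\in Y_\theta$ we have $\fm(f)+\|e^{\alpha\tau}f\|_\infty\le C\cN(f)$.
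\end{lemma}

\begin{proof}
Let $F(t)=f(e^t)$ and $F_h(t)=h^{-1}\int_{t-h}^tF$ for $h\ge1$. By the Cauchy--Schwarz inequality,
\[
|F(t)-F_1(t)|\le e^{\theta t}[f]_0,\qquad|F_h(t)-F_h(t-h)|\le e^{\theta t}[f]_h .
\]
Moreover, $F_h(t)-F_{2h}(t)=\frac12(F_h(t)-F_h(t-h))$. With $H=2^{n_\theta}$ it follows that
\[
|F(t)-F_H(t)|\le e^{\theta t}\Big([f]_0+\frac12\sum_{n<n_\theta}[f]_{2^n}\Big).
\]
Since $F_H(t-kH)\to f(0)$ as $k\to\infty$, and $\theta H\ge1$, we also have
\[
|F_H(t)-f(0)|\le\sum_{k\ge0}e^{\theta(t-kH)}[f]_H\le2e^{\theta t}[f]_H .
\]
This bounds $\fm(f)$. Sobolev's inequality gives $e^{\alpha\tau}|f(\tau)|\le C\|f\|_\sharp$ for $\tau\ge1$, and $|f(\tau)|\le|f(1)|+2\fm(f)$ for $\tau\le1$.
\end{proof}

\begin{lemma}\label{scalar}
Let $f\in Y_\theta$ be scalar, $0<|\gamma|\le1/\nu$, and $g=(k_\gamma*\bar f)_{|\R_+}$. Then, for all $h$,
\begin{gather}
\|e^{\alpha\tau}g\|_\infty+\|g\|_\sharp\le C\cN(f),\label{sc1}\\
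|\gamma|^{-\theta}\|g-f\|_\infty\le C\big(\fm(f)+[f]_0\big),\qquad[g]_h\le[f]_h+C\big(\fm(f)+[f]_0\big).\label{sc2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{kernel} and Lemma \ref{RM}, the $L^2$ and $L^\infty$ norms of $e^{\alpha\tau}g$ are at most $C\cN(f)$. From $\gamma g'=f-g$ and $g'=k_\gamma*(\bar f)'$ we obtain, for $\tau>t>0$,
\begin{equation}\label{deriv}
g'(\tau)=k_\gamma(\tau-t)\,(f-g)(t)+\int_t^\infty k_\gamma(\tau-s)f'(s)\,ds .
\end{equation}
Taking $t=\frac12$ and using \eqref{kernel}, we find
\begin{equation}\label{tail}
\|e^{\alpha\tau}g'\|_{L^2(1,\infty)}\le C|(f-g)(\tfrac12)|+C\|e^{\alpha\tau}f'\|_{L^2(1/2,\infty)} .
\end{equation}
This proves \eqref{sc1}.

The dilation $f\mapsto f(|\gamma|\,\cdot)$ multiplies $\fm$ and each $[\cdot]_h$ by $|\gamma|^\theta$. Adding a constant to $f$ adds the same constant to $g$. So in proving \eqref{sc2}, where we use no decay of $f$, we may assume $|\gamma|=1$ and $f(0)=0$. Write $m=\fm(f)$. Then $|f(\tau)|\le m\tau^\theta$, and hence $|g|+|g'|\le Cm$ on $[0,1]$. For $\tau>1$, \eqref{deriv} gives
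\[
|g'(\tau)|\le Cme^{-\tau}+\int_1^\infty e^{-|\tau-s|}|f'(s)|\,ds .
\]
For $s\ge1$ we have $(\tau/s)^{1/2-\theta}\le1+|\tau-s|$. The inequalities of Cauchy--Schwarz and Young therefore give $\|g'\|_\infty+[g]_0\le C(m+[f]_0)$. As $|g'|=|g-f|$, only the case $h\ge1$ remains. Write
\[
g=\mathbf 1_{[1,\infty)}f+g(0)\mathbf 1_{(0,1)}+r .
\]
Then $|r|\le Cm\tau$ on $(0,1)$ and $|r|=|g'|$ on $[1,\infty)$, so $\|\tau^{-\theta-1/2}r\|_{L^2}\le Cm+[g]_0$. The three bounds \eqref{elem} complete the proof.
\end{proof}

\begin{proposition}\label{linear}
Assume Hypotheses (A1)--(A2). For $v\in\bH_\rs^\theta$ and $f\in Y_\theta$,
\[
\tn{T_\rs(\cdot)v}\le C\|v\|_\theta,\qquad\tn{\cRm f}+\sup_{\tau\ge0}\|P_\rs(\cRm f-\Pi f)(\tau)\|_\theta\le C\ell\,\tn f,
\]
and $P_\rs(\cRm f-\Pi f)$ is continuous with values in $\bH_\rs^\theta$. For $\bX$-valued $f$ we also have $\tn{\cKm f}\le C\ell\,\tn f$.
\end{proposition}

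\begin{proof}
Let $g=e^{-\tau/\gamma}$ with $0<\gamma\le1/\nu$. Then $[g]_h\le C\gamma^{-\theta}$ by \eqref{smooth} and dilation, and $\|e^{\alpha\tau}g\|_\infty+\|g\|_\sharp\le C\le C\gamma^{-\theta}$ by \eqref{kernel}. Integration in $\lambda$ gives the first bound.

For $\cKm$, fix $h$ and apply Lemmas \ref{RM} and \ref{scalar} to each component; components with $\gamma_\lambda=0$ are left unchanged by $\cKm$. Take norms in $L^2(\Lambda,\mu)$, use \eqref{fubini}, and only then take the supremum over $h$. In the same way, the first inequality of \eqref{sc2} gives the bound in $\bH_\rs^\theta$, and continuity follows by dominated convergence.

Finally, $e^{\alpha\tau}\cK_\rc f$ and $e^{\alpha\tau}(\cK_\rc f)'$ are bounded in $L^2\cap L^\infty$ by $C\tn f$. So \eqref{smooth} gives $\tn{\cK_\rc f}\le C\tn f$.
\end{proof}

If $w\in Y_\theta$ is any solution whose parameter $v$ lies in $\bH_\rs^\theta$, then by \eqref{fix} and Proposition \ref{linear},
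\begin{equation}\label{param}
\bp(w(\cdot))=T_\rs(\cdot)v+P_\rs(\cRm-\Pi)B(w,w)\in C([0,\infty),\bH_\rs^\theta).
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{t1}.}
By \eqref{product} and Proposition \ref{linear} there is $C_1\ge1$, independent of $\theta$, such that
\[
\tn{T_\rs(\cdot)v}\le C_1\|v\|_\theta,\qquad\tn{\cRm B(f,g)}\le C_1\ell\big(\|f\|_\infty\tn g+\tn f\,\|g\|_\infty\big),
\]
and such that the last term of \eqref{param} has $\bH_\rs^\theta$ norm at most $C_1\ell\,\tn w^2$. Take $C_0=2C_1$ and $c_0=1/(16C_1^3)$.

On the ball $\tn w\le C_0r_\theta$, the right side of \eqref{fix} has Lipschitz constant at most $8C_1^2c_0\le\frac12$ and norm at most $C_1\|v\|_\theta+\frac12\tn w$. Hence it has a unique fixed point there, and $\tn w\le C_0\|v\|_\theta$. If $w\in Y_\theta$ is any solution with parameter $v$ and $\|w\|_\infty\le C_0r_\theta$, then \eqref{fix} gives $\tn w\le C_1\|v\|_\theta+\frac14\tn w$, so $w$ lies in the ball. This proves (i).

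Equation \eqref{fix} is polynomial in $(v,w)$, so the implicit function theorem gives analyticity. Injectivity follows from $\bp\circ\cJ=\mathrm{Id}$. Also $\|\cJ(v)-v\|\le2C_1\ell\,\tn w^2\le C_0^3\ell\|v\|_\theta^2$, which proves (ii).

By \eqref{param}, $v(\tau)$ is continuous and $\|v(\tau)\|_\theta\le\|v\|_\theta+4C_1^3\ell\|v\|_\theta^2\le2\|v\|_\theta$. The translate $w(\tau+\cdot)$ is a solution in $Y_\theta$ with parameter $v(\tau)$. Uniqueness in (i) now gives (iii). \qed

\section{Optimality of the radius}\label{s4}

In this section we solve a model problem explicitly and correct it to a solution of \eqref{main}. The correction step is used again in Section \ref{s5}.

\begin{lemma}\label{correct}
Assume Hypotheses (A1)--(A2). There are $\eps_0,C>0$ with the following property. Let $\bX'\subset\bX$ be a closed $\Gamma$-invariant subspace, $M$ an operator on $\bX'$ with $\|M\|\le1$, and $a$ a scalar $C^1$ function with $|a|+|a'|\le\eps_0$.
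\begin{enumerate}
\item[(i)] For $r\in H^1_\alpha(\R_+,\bX')$ and $b\in\bH_\rs^{1/2}\cap\bX'$ there is $\eta\in H^1_\alpha(\R_+,\bX')$ with
\[
\Gamma\eta'+\eta-aM\eta=-r,\qquad-P_\rs(\Gamma\eta')(0)=b,\qquad\|\eta\|_{H^1_\alpha}\le C\big(\|b\|_{1/2}+\|r\|_{H^1_\alpha}\big).
\]
\item[(ii)] A bounded $\bX'$-valued solution of $(\Gamma z)'+z=aMz$ with $P_\rs z(0)=0$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), solve $\eta=T_\rs(\cdot)b+\cKm(aM\eta-r)$ by a Neumann series, using Proposition \ref{linear} with $\theta=\frac12$. For (ii), take $L^2_{-\alpha}$ norms in $z=\cK(aMz)$.
\end{proof}

We now define the system. Let
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\mathbf e=\begin{pmatrix}1\\0\end{pmatrix}.
\]
The symbol of a sequence $(y_j)_{j\in\mathbb Z}$ is $\sum y_j\zeta^j$ on $|\zeta|=1$. Put
\[
\Theta(\zeta)=\sum_{k\in\mathbb Z\ \rm odd}\frac{2\zeta^k}{\pi k}=i\operatorname{sgn}\operatorname{Im}\zeta .
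\]
Let $\tilde M$ be the convolution operator on $\ell^2(\mathbb Z,\R^2)$ with symbol $\Theta R$. It is an isometry, and $(\Theta R)^2=I$. Let $P$ be the projection onto the indices $j\ge0$. On $\ell^2(\mathbb N_0,\R^2)$ define $M=P\tilde MP$ and $(\Gamma_1z)_j=2^{-j}Jz_j$. For $u=(\rho,a,z)\in\bH=\R\oplus\R\oplus\ell^2(\mathbb N_0,\R^2)$, set
\[
A=\begin{pmatrix}1&1\\1&2\end{pmatrix}\oplus\Gamma_1,\qquad Q(u)=\big(0,\,-(\rho+a)a,\,-(\rho+a)z+aMz\big),\qquad u^+=(1,0,0).
\]
With $\bV=\{\rho=0\}$ we have $L=P_\bV$, and (A1)--(A4) hold. The choice $K=(-\frac12R)\oplus0$ gives $\mathrm{Re}(KA+L)\ge\frac14$, which is the Kawashima condition.

Here $\bX=\{\rho+a=0\}$. In the coordinates $(a,z)$ its norm is the standard one and $\Gamma=1\oplus\Gamma_1$, so $\nu=1$. The projection $P_\rs$ keeps $a$ and the first component of each $z_j$. For $\bX$-valued $w=(a,z)$, equation \eqref{main} and the parameter become
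\begin{equation}\label{model}
a'+a=0,\qquad(\Gamma_1z)'+z=aMz,\qquad\bp(w)=\big(a,P_\rs(z-aMz)\big).
\end{equation}

\begin{lemma}\label{singular}
For all small $\sigma>0$ there are $\eps=\big(\frac{\pi^2}2+o(1)\big)/\log(1/\sigma)$ and a function $\tilde x$ with values in $\ell^2(\mathbb Z,\R^2)$, continuous on $[0,\infty)$ and smooth on $(0,\infty)$, such that
\begin{equation}\label{twosided}
2^{-j}J\tilde x_j'+\big((I-\eps\tilde M)\tilde x\big)_j=0,\qquad j\in\mathbb Z,
\end{equation}
and, with constants depending on $\sigma$:
\begin{enumerate}
\item[(i)] $\|\tilde x'(\tau)\|\asymp\tau^{\sigma-1}$ on $(0,1]$, and $\tilde x,\tilde x'=O(e^{-\kappa\tau})$ on $[1,\infty)$ for some $\kappa>\alpha$;
\item[(ii)] the first component of $\big((I-\eps\tilde M)\tilde x(0)\big)_j$ is $O(2^{-j})$ as $j\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the annulus $\frac12<|\zeta|<1$ define
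\[
\phi(\zeta)=\sum_{k\in\mathbb Z\ \rm odd}\frac{2\zeta^k}{\pi k(1+2^{-k})}=\phi_+(\zeta)-\phi_+\Big(\frac1{2\zeta}\Big),
\]
where $\phi_+$ is the sum over $k>0$. The function $\phi_+(\zeta)-\frac1\pi\log\frac{1+\zeta}{1-\zeta}$ is analytic for $|\zeta|<2$. Hence $\operatorname{Im}\phi$ is bounded, $\phi$ is continuous up to the boundary except at $\pm1,\pm\frac12$, and
\[
\phi(2^{\sigma-1})=-\tfrac1\pi\log(1/\sigma)+O(1)\quad\text{as }\sigma\to0 .
\]
Comparison of coefficients gives $\phi(\zeta)+\phi(\zeta/2)=\Theta(\zeta)$ for $|\zeta|=1$, $\zeta\neq\pm1$. Choose
\[
\beta=-\frac{\pi}{2\phi(2^{\sigma-1})},\qquad\eps=\tanh\beta,\qquad\kappa=\frac1{\cosh\beta}.
\]
Then $\eps$ has the stated asymptotics, and $\kappa>\alpha$ for small $\sigma$. Set
\[
\mathbf m(\zeta)=e^{\beta\phi(\zeta)R}\mathbf e=\begin{pmatrix}\cos\beta\phi(\zeta)\\ \sin\beta\phi(\zeta)\end{pmatrix},\qquad\mathbf n(\zeta)=J\mathbf m(\zeta/2).
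\]
These functions are bounded and analytic on $\frac12<|\zeta|<1$ and $1<|\zeta|<2$, respectively. Their Laurent coefficients are real, coincide with the Fourier coefficients of their boundary values on $|\zeta|=1$, and satisfy $\mathbf n_k=2^{-k}J\mathbf m_k$. Since $|\mathbf m|^2=\cosh(2\beta\operatorname{Im}\phi)$, we have $\|\mathbf m*y\|\asymp\|y\|$ for $y\in\ell^2(\mathbb Z)$. Since $I-\eps\Theta R=\kappa e^{-\beta\Theta R}$, on the unit circle we have
\begin{equation}\label{factor}
(I-\eps\Theta R)\mathbf m=\kappa e^{-\beta\phi(\zeta/2)R}\mathbf e=\kappa\mathbf n .
\end{equation}

Let $y_j(\tau)=2^{-\sigma j}e^{-\kappa2^j\tau}$ for $j\ge0$ and $y_j=0$ for $j<0$, and put $\tilde x=\mathbf m*y$. Then
\[
2^{-j}J\tilde x_j'=\sum_k\mathbf n_{j-k}2^{-k}y_k'=-\kappa(\mathbf n*y)_j,
\]
which is \eqref{twosided} by \eqref{factor}. Assertion (i) follows from the same bounds for $y$, where
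\[
\|y'(\tau)\|^2=\kappa^2\sum_{j\ge0}4^{(1-\sigma)j}e^{-2\kappa2^j\tau}.
\]
The first component of $(I-\eps\tilde M)\tilde x(0)$ has symbol
\[
\frac{\kappa\cos\beta\phi(\zeta/2)}{1-2^{-\sigma}\zeta}.
\]
By the choice of $\beta$, the numerator vanishes at $\zeta=2^\sigma$. So the quotient is bounded and analytic on $1<|\zeta|<2$, and Cauchy's estimate gives (ii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Apply Lemma \ref{singular} with $\sigma=2\theta$, and let $a=\eps e^{-\tau}$ and $x=P\tilde x$. By \eqref{twosided} for $j<0$, we have $\|(I-P)\tilde x'\|\le2\|\tilde x\|$, so $(I-P)\tilde x\in H^1_\alpha$. As $\theta<\sigma<\frac12$, Lemma \ref{singular}(i) shows that $x\in Y_\theta\setminus H^1_\alpha$. The residual
\[
r:=\Gamma_1x'+x-aMx=(\eps-a)Mx+\eps P\tilde M(I-P)\tilde x
\]
belongs to $H^1_\alpha$, because $|\eps-a|\le\min\{\tau,1\}$. By Lemma \ref{singular}(ii), the vector
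\[
b:=P_\rs(\Gamma_1x')(0)=-P_\rs P(I-\eps\tilde M)\tilde x(0)
\]
belongs to $\bH_\rs^{1/2}$. For small $\theta$, Lemma \ref{correct}(i) applies with $\bX'=\{a=0\}$. Let $\eta$ be the resulting function and $z=x+\eta$. Then $z\in Y_\theta$ solves the second equation of \eqref{model}, and
\[
P_\rs(z-aMz)(0)=-P_\rs(\Gamma_1z')(0)=0 .
\]
Since $z\notin H^1_\alpha$ we have $z\ne0$, and so $z(0)\ne0$ by Lemma \ref{correct}(ii).

Take $v_\theta=(\eps,0)$ and $z_\theta=(0,z)$. As $\pi^2/2<5$, the bound on $\|v_\theta\|_\theta=\eps$ holds for small $\theta$, and (i) follows from \eqref{model}. For (ii), the translates $w_t(s+\cdot)$ with $s>0$ lie in $H^1_\alpha$ and converge uniformly to $w_t$ as $s\to0$. Their parameters converge in $\bH_\rs^\theta$ by \eqref{param}. \qed

\section{Existence and nonexistence of full stable manifolds}\label{s5}

In this section we prove Theorem \ref{t3}. Existence rests on the usual fixed point criterion, formulated for this setting in \cite{PZ3}.

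\begin{lemma}\label{criterion}
Assume Hypotheses (A1)--(A2). Let $Z$ be a Banach space of continuous functions $[0,\infty)\to\bH$ with $\|e^{\alpha\tau}f\|_\infty+\|f\|_{L^2_\alpha}\le C\|f\|_Z$. Suppose that $B:Z\times Z\to Z$, $\cR:Z\to Z$ and $T_\rs(\cdot):\bH_\rs\to Z$ are bounded. Then \eqref{main} has a full stable manifold.
\end{lemma}

\begin{proof}
For small $v\in\bH_\rs$, the implicit function theorem gives a solution of $w=T_\rs(\cdot)v+\cR B(w,w)$ in $Z$, analytic in $v$, with $\|w\|_Z\le C\|v\|$. By Lemma \ref{voc} it solves \eqref{main}, and $P_\rs w(0)=v$. Take $\Phi(v)=(\cR B(w,w))(0)$.
\end{proof}

For nonexistence we need finite systems in which a small perturbation turns a stable direction almost into the unperturbed unstable subspace. Let $P_+$ be the projection of $\R^d$ onto the odd-numbered coordinates.

\begin{lemma}\label{finite}
For each $\eps\in(0,1)$ and $n\ge1$ there are an integer $d$, a number $q\in(0,1)$, and a $d\times d$ matrix $M$ with $\|M\|\le1$, with the following property. Let $G=\diag(\gamma_1,\dots,\gamma_d)$, where $(-1)^{i-1}\gamma_i>0$ and $|\gamma_{i+1}|\le q|\gamma_i|$. Then $Gz'+z=\eps Mz$ has a solution with
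\[
|z(0)|=1,\qquad|P_+z(0)|\le1/n,\qquad|z(\tau)|+\tau|z'(\tau)|\le4e^{-\tau/(4\gamma_1)} .
\]
\end{lemma}

\begin{proof}
Let $e^{\pi\beta}=1+\eps$, and let $R$ and $\mathbf e$ be as in Section \ref{s4}. The matrix function $e^{\beta\log(1-\zeta)R}$ equals $I$ at $\zeta=0$. On the unit disc, it and its inverse are analytic and bounded by $e^{\pi\beta/2}$. Let $W$ be the matrix by which multiplication by this function acts on the first $m$ Taylor coefficients of power series with coefficients in $\R^2$, and let $d=2m$. Then $W$ is lower triangular with unit diagonal, and $\|W^{\pm1}\|^2\le1+\eps\le2$. Define $M$ by
\[
I-\eps M=(WW^T)^{-1}.
\]
The right side is symmetric with spectrum in $[(1+\eps)^{-1},1+\eps]$, so $\|M\|\le1$.

Let $\zeta_1=1-e^{-\pi/(2\beta)}$ and $y_*=(\zeta_1^{-j}\mathbf e)_{0\le j<m}$. The odd-numbered entries of $Wy_*$ are the first $m$ Taylor coefficients of
\[
\frac{\cos(\beta\log(1-\zeta))}{1-\zeta/\zeta_1}.
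\]
This function is bounded and analytic on the disc, since the numerator vanishes at $\zeta_1$. So $|P_+Wy_*|$ is bounded in $m$, while $|Wy_*|\ge|y_*|/\sqrt2\to\infty$. Fix $m$ with $|P_+Wy_*|<|Wy_*|/n$.

The substitution $z=Wy$ turns the equation into $Hy'+y=0$, with the symmetric matrix $H=W^TGW$. We claim that the positive spectral projection $E_+$ of $H$ tends to $P_+$ as $q\to0$, uniformly in $G$.

Let $P_i$ project onto the first $i$ coordinates, and let $H_i=W^TGP_iW$. Since $P_iW=P_iWP_i$, the matrix $H_i$ vanishes on $\ker P_i$. On the range of $P_i$ it is congruent to $\diag(\gamma_1,\dots,\gamma_i)$, and its eigenvalues there have modulus at least $|\gamma_i|/2$. Moreover, $\|H-H_i\|\le2q|\gamma_i|$. By Weyl's inequality, for small $q$ the matrix $H$ has exactly $i$ eigenvalues outside the circle $|\lambda|=|\gamma_i|/4$, with as many positive ones as there are among $\gamma_1,\dots,\gamma_i$. Integrating the resolvents over this circle shows that their total spectral projection is $P_i+O(q)$. Now compare the statements for $i$ and $i-1$. The $i$th eigenvalue of $H$, in order of decreasing modulus, has the sign of $\gamma_i$ and eigenprojection $P_i-P_{i-1}+O(q)$. This proves the claim.

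For small $q$ we may therefore take $z(\tau)=We^{-\tau H^{-1}}E_+y_*$, normalized at $\tau=0$. The decay bound follows from $\|H\|\le2\gamma_1$, $\|W\|\,\|W^{-1}\|\le2$ and $se^{-s}\le e^{-s/2}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
(i) If $\spec\Gamma$ omits $(0,\delta)$, then $\bH_\rs^{1/2}=\bH_\rs$. By Proposition \ref{linear} and the identity $\cR f=\cRm f-T_\rs(\cdot)P_\rs\Pi f(0)$, Lemma \ref{criterion} applies with $Z=H^1_\alpha$.

Suppose instead that $\spec\Gamma$ omits $(-\delta,0)$. Let $Z$ be the closure of $H^1_\alpha$ in the weaker norm
\[
\|f\|_Z=\|e^{\alpha\tau}f\|_\infty+\|f\|_\sharp+\sup_{0<t\le1}t^{-1/2}\|\tau f'\|_{L^2(0,t)} .
\]
The map $B$ is bounded on $Z$ by the product rule. By \eqref{kernel} and $\|\tau T_\rs'(\tau)\|\le1$, we have $\|T_\rs(\cdot)v\|_Z\le C\|v\|$. Since $\bH_\rs^{1/2}$ is dense in $\bH_\rs$, it follows that $T_\rs(\cdot)\bH_\rs\subset Z$. The identity above then shows that $\cR H^1_\alpha\subset Z$.

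It remains to prove $\|\cR f\|_Z\le C\|f\|_Z$ for $f\in H^1_\alpha$. On $\bH_0$ the operator $\cK$ is the identity. On $\bH_\ru$ it is bounded from $L^2_\alpha$ to $H^1_\alpha$, since $\Gamma$ is invertible there, and the same is true of $\cK_\rc$. So let $f$ take values in $\bH_\rs$, and put $g=\cK f$. In each component we have $\gamma(\tau g)'+\tau g=\tau f+\gamma g$ and $g(0)=0$. Differentiation gives
\[
g+\tau g'=(\tau g)'=\cK(\tau f'+2f-g).
\]
On $\bH_\rs$ the kernels are supported in $\R_+$, so $\cK$ is a contraction on every $L^2(0,t)$. Hence for $t\le1$,
\[
\|g\|_{L^2(0,t)}+\|(\tau g)'\|_{L^2(0,t)}\le Ct^{1/2}\|f\|_Z,\qquad\|g(t)\|\le\frac1t\int_0^t\|(\tau g)'\|\le C\|f\|_Z .
\]
Estimate \eqref{tail} holds for the components of this $g$ as well, since for $\gamma>0$ formula \eqref{deriv} holds for every solution of $\gamma g'+g=f$. Together with Lemma \ref{voc}, it bounds $\|g\|_\sharp$. Sobolev's inequality then bounds $e^{\alpha\tau}g$ on $[1,\infty)$, and Lemma \ref{criterion} applies.

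\smallskip
(ii) Choose $\gamma_*>0$ such that the spectral subspace $\bX_*$ of $\Gamma$ for $(\gamma_*,\infty)$ contains a unit vector $e_*$. Let $a_0(\tau)=(T_\rs(\tau)e_*,e_*)_\bX$. Then $a_0(0)=1$, and $a_0$, $a_0'$ are bounded. Put $\eps_k=\eps_1/k$, where $\eps_1\in(0,1)$ is so small that Lemma \ref{correct} applies with $a=\eps_1a_0$.

We construct spectral subspaces $\bX_{k,n}$ for $k,n\ge1$, orthogonal to each other and to $\bX_*$, operators $M_{k,n}$ on them with $\|M_{k,n}\|\le1$, and functions $z_{k,n}\in H^1_\alpha(\R_+,\bX_{k,n})$, such that
\begin{equation}\label{blocks}
\begin{gathered}
\Gamma z_{k,n}'+z_{k,n}=\eps_ka_0M_{k,n}z_{k,n},\\
\|z_{k,n}(0)\|\ge\tfrac12,\qquad\|P_\rs z_{k,n}(0)\|\le\tfrac2n,\qquad\|z_{k,n}\|_\infty\le5 .
\end{gathered}
\end{equation}
Enumerate the pairs $(k,n)$ and treat them in turn. Take $d,q,M$ from Lemma \ref{finite} for $\eps_k$ and $n$. By two-sided accumulation we can choose admissible $\gamma_1,\dots,\gamma_d\in\spec\Gamma$ with $\gamma_1$ as small as we wish, and in particular closer to $0$ than all spectral sets used so far. Let $z$ be the solution given by that lemma.

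For small $\delta>0$, the intervals $(\gamma_i-\delta,\gamma_i+\delta)$ are disjoint from each other and from the earlier sets, and stay away from $0$. Let $\bX_{k,n}$ be the spectral subspace of their union. Let $\iota:\R^d\to\bX_{k,n}$ send the $i$th basis vector to a unit vector in the spectral subspace of the $i$th interval. Then $\iota$ is an isometry, $P_\rs\iota=\iota P_+$, and $\|\Gamma\iota-\iota G\|\le\delta$. With $M_{k,n}=\iota M\iota^*$, the function $\iota z$ solves the equation in \eqref{blocks} up to the residual
\[
r=(\Gamma\iota-\iota G)z'+\eps_k(1-a_0)\iota Mz .
\]
Since $|1-a_0|\le C\min\{\tau,1\}$, for $\gamma_1\le1/(8\alpha)$ we have
\[
\|r\|_{H^1_\alpha}\le\delta\|z'\|_{H^1_\alpha}+C\gamma_1^{1/2},
\]
with $C$ independent of the $\gamma_i$. Choose first $\gamma_1$ small, then the other $\gamma_i$, and finally $\delta$ small. Lemma \ref{correct}(i) with $b=0$ then gives a correction $\eta$ with $\|\eta\|_\infty\le1/(2n)$, and $z_{k,n}=\iota z+\eta$ satisfies \eqref{blocks}.

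Let $\mathbf M=\bigoplus M_{k,n}$, extended by zero to the rest of $\bX$. Define a symmetric bilinear map $\tilde B$ by polarizing
\[
\tilde B(w,w)=B(w,w)-B(x,x)+(x,e_*)_\bX\,L\mathbf Mx,\qquad x=P_\bX w .
\]
It is bounded and takes values in $\bV$. Since $Lu^+=-2Q(u^+)=0$, we have $P_\bX u^+=0$. Hence $\tilde B(u^+,\cdot)=B(u^+,\cdot)$, so the equilibrium and $L$ are unchanged. By (A4) and Lemma \ref{reduce}, solutions of the new equation that tend to zero take values in $\bX$. For $\bX$-valued functions the equation is
\begin{equation}\label{bad}
(\Gamma x)'+x=(x,e_*)_\bX\,\mathbf Mx .
\end{equation}

For (a), let $v_k=\eps_k\big(e_*+\sum_nP_\rs z_{k,n}(0)\big)$. The sum is orthogonal, so $\|v_k\|\le C\eps_k$. Suppose that a bounded solution of \eqref{bad} has $P_\rs x(0)=v_k$. Its component in $\bX_*$ is $\eps_kT_\rs(\cdot)e_*$, so $(x,e_*)_\bX=\eps_ka_0$. By Lemma \ref{correct}(ii), its component in $\bX_{k,n}$ is $\eps_kz_{k,n}$. These components are continuous and mutually orthogonal. Hence $\|x\|_\infty^2\ge\eps_k^2\sum_{n\le j}\|z_{k,n}(0)\|^2\ge\eps_k^2j/4$ for every $j$, a contradiction.

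For (b), the function $w_k=\eps_kT_\rs(\cdot)e_*+\eps_k^{1/2}z_{k,k}\in H^1_\alpha$ solves \eqref{bad}. It satisfies
\[
\|w_k\|_\infty\le6\eps_k^{1/2},\qquad\frac{\|P_\rs w_k(0)\|}{\|w_k(0)\|}\le2\eps_k^{1/2}+\frac4k .
\]
Both bounds tend to zero. \qed

\section{The full stable manifold of Boltzmann's equation}\label{s6}

In this section we assume Hypothesis (D) and use the original norm of $\bH=L^2(\Omega)$. For $I=\R$ or $\R_+$ and $f\in L^2_\alpha(I,\bH)$, regarded as a function of $(\tau,\xi)\in I\times\Omega$, put
\[
f^*(\xi)=\operatorname*{ess\,sup}_{\tau\in I}e^{\alpha\tau}|f(\tau,\xi)|,\qquad\|f\|_*=\|f^*\|_\bH+\|f\|_{L^2_\alpha} .
\]
Let $Z_*(I)$ be the Banach space on which this norm is finite, and write $\cC=I-L$. By (D) and Fubini's theorem,
\begin{equation}\label{dom}
(\cC f)^*\le\cC_+f^*,\qquad\text{and, on }\R_+,\qquad B(f,g)^*\le B_+(f^*,g^*).
\end{equation}

\begin{lemma}\label{reverse}
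Assume Hypotheses (A1), (A2) and (D). Let $f\in Z_*(I)$, and let $w\in L^2_\alpha(I,\bH)$ solve $(Aw)'+Lw=f$. If $I=\R_+$, suppose that $(Aw)(0)=Aw_0$ with $w_0\in\bH$. If $I=\R$, put $w_0=0$. Then $w$ is continuous on $\bar I$ with values in $\bH$, and
\[
\|w\|_*\le C\big(\|w\|_{L^2_\alpha}+\|f\|_*+\|w_0\|\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\{|a|<\delta\}$. As $\delta\to0$, multiplication by $\chi$ tends strongly to zero, so $\|\chi\cC_+\|\to0$ by compactness. Fix $\delta\le1/(2\alpha)$ with $\|\chi\cC_+\|\le\frac14$. Then also $\|\chi\cC\|\le\frac14$.

The function $w_2=(1-\chi)w$ satisfies $w_2'=(1-\chi)a^{-1}(f-Lw)\in L^2_\alpha$. Sobolev's inequality for each fixed $\xi$ gives
\[
\|w_2\|_*\le C\big(\|w\|_{L^2_\alpha}+\|f\|_{L^2_\alpha}\big).
\]
The function $w_1=\chi w$ satisfies $aw_1'+w_1=\chi(\cC w+f)$. Let $S$ denote convolution in $\tau$ with $k_{a(\xi)}$. Solving the scalar equation for each $\xi$, we get
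\[
w_1=S\chi\cC w_1+g,\qquad g=\mathbf 1_{\{0<a<\delta\}}e^{-\tau/a}w_0+S\chi(\cC w_2+f).
\]
For $|a|<\delta$ we have $\int e^{\alpha|\tau|}k_a\le2$. So by \eqref{dom}, $\|g\|_*$ obeys the asserted bound, and $S\chi\cC$ has norm at most $\frac12$ on both $L^2_\alpha$ and $Z_*$. Thus $w_1=\sum_{j\ge0}(S\chi\cC)^jg$ in $L^2_\alpha$, and the series converges in $Z_*$, with $\|w_1\|_*\le2\|g\|_*$.

For almost every $\xi$, the function $w(\cdot,\xi)$ is continuous on $\bar I$, because $a(\xi)\ne0$. Since $w^*\in\bH$, dominated convergence gives continuity in $\bH$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t4}.}
Let $Z$ be the closed subspace of $Z_*(\R_+)$ consisting of the continuous functions $[0,\infty)\to\bH$. By \eqref{dom}, $B$ is bounded on $Z$. Lemma \ref{reverse}, applied on $\R_+$ to $w=T_\rs(\cdot)v$, shows that $T_\rs(\cdot):\bH_\rs\to Z$ is bounded. Given $f\in Z$, extend it by zero and apply Lemmas \ref{voc}(ii) and \ref{reverse} on $\R$ to $w=\cR f$. This shows that $\cR$ is bounded on $Z$. Lemma \ref{criterion} now gives the first assertion.

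For Boltzmann's equation, let $b=|(\xi-\xi_*)\cdot\omega|$ with $\omega\in S^2$, and let $\xi',\xi_*'$ be the post-collisional velocities. The collision frequency is
\[
\nu_{\mathsf M}(\xi)=\iint b\,\mathsf M(\xi_*)\,d\omega\,d\xi_*\asymp1+|\xi| .
\]
Take $\bH=L^2(\R^3,\nu_{\mathsf M}d\xi)$, $u=\mathsf M^{-1/2}F$, $u^+=\mathsf M^{1/2}$ and $a=\xi_1/\nu_{\mathsf M}$. Put
\begin{align*}
B_1(f,g)&=\nu_{\mathsf M}^{-1}\iint b\,\mathsf M(\xi_*)^{1/2}f(\xi)g(\xi_*)\,d\omega\,d\xi_*,\\
B_2(f,g)&=\nu_{\mathsf M}^{-1}\iint b\,\mathsf M(\xi_*)^{1/2}f(\xi')g(\xi_*')\,d\omega\,d\xi_* .
\end{align*}
The steady equation is \eqref{profile}, with $B$ the symmetrization of $B_2-B_1$. We recall the bilinear estimate of \cite{GPS}. The Cauchy--Schwarz inequality, the invariance of $b\,d\xi\,d\xi_*$ under collisions, and the bound $b\le C\nu_{\mathsf M}(\xi)\nu_{\mathsf M}(\xi_*)$ give
\[
\|B_i(f,g)\|^2\le\iiint b\,f(\xi)^2g(\xi_*)^2\,d\omega\,d\xi_*\,d\xi\le C\|f\|^2\|g\|^2,\qquad i=1,2 .
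\]
So we may take for $B_+$ the symmetrization of $B_1+B_2$.

We use the following classical facts \cite[Chapter 7]{CIP}. The operator $L$ is self-adjoint and nonnegative on $\bH$, with kernel
\[
\bV^\perp=\mathsf M^{1/2}\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\},
\]
and $B$ takes values in $\bV$ by the conservation laws. Moreover, $I-L=\nu_{\mathsf M}^{-1}(K_2-K_1)$, where $K_1$ and $K_2$ have nonnegative kernels and are compact on $L^2(\R^3,d\xi)$.

It follows that $\cC_+=\nu_{\mathsf M}^{-1}(K_1+K_2)$ is compact on $\bH$ and dominates $I-L$. Compactness of $I-L$ also makes $L$ uniformly positive on $\bV$. Finally, $a$ is bounded and almost everywhere nonzero. Thus (A1), (A2) and (D) hold, whatever the bulk velocity of $\mathsf M$. \qed

\medskip
We close by locating Boltzmann's equation in Theorem \ref{t3}. If $P$ is the orthogonal projection of $\bH$ onto $\bX$, then $\Gamma=(PL_{|\bX})^{-1}PA_{|\bX}$. Since $I-L$ and $I-P$ are compact, $\Gamma$ has the same essential spectrum as $A$, namely an interval with $0$ in its interior. So, at a noncharacteristic Maxwellian, Theorem \ref{t3}(ii) gives a bounded quadratic collision term with exactly Boltzmann's linearization and no full stable manifold.

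\end{document}
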